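# Learning algebraic sets at the parametric rate without knowing the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe points of an unknown real algebraic set corrupted by additive noise. The noise is the sum of a vector with independent coordinates, of arbitrary unknown laws, and a Gaussian vector with arbitrary unknown covariance. The degree and dimension of the set and the sampling density are also unknown. Under explicit nondegeneracy conditions on the signal, we estimate the set at the rate $n^{-1/2}$ in Hausdorff distance, singular points included, and recover its ambient topology. If the set is sought up to translation, the noise need not have any moments. The main step is a rigidity theorem for Fourier transforms of measures on curved algebraic sets.

## 1. Results

### 1.1 The problem and previous work

Let $d\ge2$. We observe $n$ independent copies of

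$$X=\theta+\varepsilon\in\mathbb R^d,\qquad \varepsilon=\varepsilon'+G. \tag{1}$$

Here $\theta,\varepsilon',G$ are independent, $\varepsilon'$ has independent coordinates, and $G$ is a centred, possibly degenerate, Gaussian vector. All three laws are unknown. The target is the Zariski closure $\mathcal A$ of the support of the law $\nu$ of $\theta$. Some structure on the noise is necessary, since otherwise signal and noise could be interchanged.

The closest previous results are these.

* **Known Gaussian noise.** González-Sanz, Mordant, Samperio and Sen [1] estimate the vanishing polynomials of a given degree at rate $n^{-1/2}$. For $\mathcal A$ itself they obtain parametric or nearly parametric rates near regular points. They leave open rates at singular points, unknown covariance and degree, and estimation without a model for the noise law. Adjusted least squares [2] allows a covariance known up to a scalar.
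* **Unknown noise, general supports.** Gassiat, Le Corff and Lehéricy [3] prove identifiability when the noise has two independent blocks. Rates for general supports are logarithmic [4], as they already are for manifolds under known Gaussian noise [5].
* **Unknown noise, spheres.** For noise with independent coordinates and finite variance, Capitao-Miniconi and Gassiat [6] estimate the radius, and for $d=2$ the centre, at rate $n^{-1/2+\delta}$. They reach $n^{-1/2}$ when the density on the sphere is known. They ask whether that rate is attainable in general.
* **Other special models.** Schennach and Hu [7] identify nonlinear regression curves with unknown error laws. Sarkar and Baichoo [8] obtain uniform parametric rates for junctions of straight rays blurred by a finite Gaussian mixture.

### 1.2 New results

Let $I$ be the ideal of real polynomials vanishing on $\mathcal A$. Let $\pi_j$ delete the $j$th coordinate. Call $\nu$ **admissible** if it satisfies four conditions.

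* **(A)** The support of $\nu$ is compact, $k=\dim\mathcal A$ satisfies $1\le k<d$, and $\nu$ is absolutely continuous with respect to the Hausdorff measure $\mathcal H^k$.
* **(T)** No nonzero translation along a coordinate axis carries an irreducible component of $\mathcal A$ onto a component, itself included.
* **(C)** At some regular point of $\mathcal A$, the Hessian of some $P\in I$ is nondegenerate on the tangent space. Alternatively, $d=2$ and $\mathcal A$ consists of at least three lines.
* **(D)** For every $j$ and $z\in\mathbb C$, the variable $\mathbb E[e^{iz\theta_j}\mid\pi_j\theta]$ is not almost surely zero.

The density need not be smooth, bounded or positive. The set may be reducible, singular or unbounded.

Condition (C) holds for every curve that is not a union of lines, and for every hypersurface whose Gauss curvature is not identically zero. Condition (T) excludes the sets that arise when a Bernoulli or uniform summand of one noise coordinate is moved into the signal. Condition (D) is the coordinatewise form of the identifiability hypothesis of [3]. It holds for every compactly supported $\nu$ in almost every orthonormal frame (Section 7).

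Embed $\mathbb R^d$ in the unit sphere of $\mathbb R^{d+1}$ by stereographic projection. Let $\mathsf d(A,B)$ be the Hausdorff distance between the closures of the images of $A$ and $B$. When $\mathsf d(B,\mathcal A)$ is small, it controls $|\operatorname{dist}(x,B)-\operatorname{dist}(x,\mathcal A)|$ on each bounded set, up to a constant factor. If $\mathcal A$ is compact, it also controls the usual Hausdorff distance.

**Theorem 1.** There are algebraic sets $\hat{\mathcal A}^0_n$ and $\hat{\mathcal A}^1_n$, depending on the sample alone, such that the following holds for every admissible $\nu$.

(a) For every noise as in (1),
$$\inf_{b\in\mathbb R^d}\mathsf d(\hat{\mathcal A}^0_n+b,\mathcal A)=O_P(n^{-1/2}).$$

(b) If the noise has mean zero and finite variance, then
$$\mathsf d(\hat{\mathcal A}^1_n,\mathcal A)=O_P(n^{-1/2}).$$

In each case, with probability tending to one, a homeomorphism of $\mathbb R^d$ maps the estimator onto $\mathcal A$.

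For each $\sigma>0$, (b) is uniform over noises with $\mathbb E|\varepsilon|^2\le\sigma^2$ and over translates of $\nu$ by vectors of length at most $\sigma$. The rate is optimal over that class.

**Corollary 2 (the question of [6]).** Let $\nu$ have any density on a sphere in $\mathbb R^d$. For every noise as in (1), the radius can be estimated at rate $n^{-1/2}$. So can the centre, if the noise has mean zero and finite variance.

**Corollary 3 (unknown covariance and degree).** Let the noise be centred Gaussian with arbitrary unknown covariance. Assume (A) and (C), and that $\mathcal A$ does not contain two parallel hyperplanes. Then a randomized estimator attains the rate in (b) and recovers the topology.

When the equations can already be estimated, no hypothesis on the set is needed. Let $\mathcal P_g$ be the real polynomials of degree at most $g$. Write $Z(W)$ for the real zero set of a subspace $W\subset\mathcal P_g$. The distance between subspaces is the norm of the difference of their orthogonal projections.

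**Theorem 4 (arbitrary singularities).** Suppose $Z(W)\ne\emptyset$, and let $\tilde W_n\subset\mathcal P_g$ be random subspaces with $\operatorname{dist}(\tilde W_n,W)=O_P(n^{-1/2})$. From $\tilde W_n$ one can construct an algebraic set within $O_P(n^{-1/2})$ of $Z(W)$ in the metric $\mathsf d$. It has the ambient topology of $Z(W)$ with probability tending to one.

Applied to the kernel estimator of [1], with any sufficiently large degree, Theorem 4 gives the parametric rate at all singular points in their model.

**Scope.** The constants depend on $\nu$, or on $W$, and no uniformity in these is claimed. The estimators are global minimizers, and we do not show that they can be computed efficiently. Theorem 1 does not cover sets that fail (C), such as a pair of lines or a circular cone.

**Method.** Write $D=-i\partial$, $F_\mu(\zeta)=\int e^{i\zeta\cdot x}d\mu$ and $F=F_\nu$. Then $P(D)F=0$ for $P\in I$. Near the origin, the law of $X$ determines $\log F$ up to a function

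$$K(\xi)=\sum_jK_j(\xi_j)+q(\xi),\qquad q(\xi)=\sum_{j<l}q_{jl}\xi_j\xi_l. \tag{2}$$

We call such a $q$ an *off-diagonal form*. Section 3 shows that only affine $K$ are compatible, to first order, with a perturbation of the equations. Section 4 turns this into a Lipschitz estimate for the equations. Section 5 passes from equations to zero sets, and Section 6 constructs the estimator.

We use standard facts of real algebraic and semialgebraic geometry from [9].

## 2. Geometric preliminaries

In Sections 2–4, $\nu$ is admissible. Statements made for the first coordinate hold for every coordinate. We write $x=(x_1,y)$ and $\zeta=(z,\eta)$.

Every irreducible component of $\mathcal A$ has positive mass, since otherwise the other components would contain the support. Hence every component has dimension $k$. At a regular point $p$, the normal space is $\{\nabla P(p):P\in I\}$.

Let $Y_j$ be the set of points of $\mathcal A$ that are singular or at which $e_j$ is tangent. Then $\dim Y_j<k$. Otherwise $\partial_j$ would preserve the ideal of some component. By Taylor's formula that component would be invariant under $\mathbb Re_j$, contrary to (T).

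It follows that the Zariski closure $B_j$ of $\pi_j\mathcal A$ has pure dimension $k$. Call $p\in\mathcal A$ **$j$-good** if $\pi_jp$ is a regular point of $B_j$ and lies outside $\pi_jY_j$. Then $\mathcal H^k$-almost every point is $j$-good for all $j$.

**Lemma 2.1.** There is $R_*\in I^2$ of the form
$$R_*=a(y)x_1^{m_*}+\sum_{r\le m_*-2}a_r(y)x_1^r,\qquad m_*\ge2,$$
with $a>0$ $\nu$-almost everywhere. For every $z\in\mathbb C$ and every nonempty open $O\subset\mathbb R^{d-1}$, some $\chi\in C_c^\infty(O)$ satisfies
$$c_\chi(z):=\int a(D_\eta)F(z,\eta)\,\chi(\eta)\,d\eta\ne0.$$

*Proof.* For a component $V$, let $B_V$ be the Zariski closure of $\pi_1V$. Both have dimension $k$, so $x_1$ is algebraic over the function field of $B_V$. Thus some $P_V\in I(V)$ has a leading coefficient in $x_1$ that does not vanish identically on $B_V$.

Add to that coefficient a generic multiple of a polynomial in $y$ with zero set $B_V$. Distinct sets $B_{V'}$ are not nested, so the new coefficient vanishes identically on none of them. Write
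$$\prod_VP_V^2=\alpha(y)x_1^{m_*-1}+\beta(y)x_1^{m_*-2}+\cdots.$$
Multiplying by $\alpha x_1-\beta$ gives $R_*$, with $a=\alpha^2$.

If $c_\chi(z)=0$ for all $\chi$, the entire function $a(D_\eta)F(z,\cdot)$ is zero. Fourier uniqueness gives $a(\pi_1\theta)\,\mathbb E[e^{iz\theta_1}\mid\pi_1\theta]=0$ almost surely, contrary to (D). ∎

Let $\Gamma$ be the set of normal vectors at those points of $\operatorname{supp}\nu$ that are $j$-good for all $j$.

**Lemma 2.2.**

1. There are weights $w_1,\dots,w_d>0$ such that, for each $j$, some $N\in\Gamma$ satisfies $|N_l|/w_l<|N_j|/w_j$ for all $l\ne j$.
2. A complex quadratic form, or a form $\sum_jc_j\xi_j^n$ with $n\ge2$, that vanishes on $\Gamma$ is zero.

*Proof.* Assume the first alternative of (C) holds at $p$. Let $J$ be the Jacobian of $d-k$ elements of $I$ with independent gradients at $p$. The polynomial
$$\det\begin{pmatrix}\nabla^2P&J^\top\\J&0\end{pmatrix}$$
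is nonzero at $p$, hence almost everywhere on the component through $p$.

Wherever it is nonzero, the Hessian is nondegenerate on the tangent space. There the map $(x,N)\mapsto N$ from the normal bundle to $\mathbb R^d$ is a local diffeomorphism at $(x,\nabla P(x))$. Since the component has positive mass, $\Gamma$ has positive Lebesgue measure. This proves part 2.

For part 1, take a density point $N^0$ of $\Gamma$ with no zero coordinate, and put $w_j=|N_j^0|$. Each required region has positive density at $N^0$, so it meets $\Gamma$.

In the second alternative, (T) gives three distinct normal directions, none along an axis. The ratio $|N_2/N_1|$ therefore takes at least two values, and we choose $w_2/w_1$ strictly between them. A nonzero binary form of either stated type vanishes on at most two real lines. ∎

### Sheets

Let $p\in\operatorname{supp}\nu$ be $1$-good, and let $P\in I$ satisfy $\partial_1P(p)\ne0$. Near $p$, solve $P=0$ as $x_1=s(y)$, and put
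$$v(x)=x_1-s(y).$$

The projection $\pi_1:\mathcal A\to B_1$ is a local diffeomorphism at $p$. Choose a small interval $J\ni p_1$ and then a small ball $U\ni\pi_1p$. We may assume that $\overline{s(U)}\subset J$, that $v$ is an analytic multiple of $P$ on $J\times U$, and that
$$S:=\mathcal A\cap(J\times U)=\{(s(y),y):y\in B_1\cap U\}$$
lies in one component. We call $S$ a **sheet**. It is a **top sheet** if $v\le0$ on $\operatorname{supp}\nu\cap(\mathbb R\times U)$. Bottom sheets are defined symmetrically.

Let $x^+=\max_{\operatorname{supp}\nu}x_1$. There are top sheets through points with first coordinate arbitrarily close to $x^+$. To get one, start from a $1$-good support point with first coordinate close to $x^+$, and move to the highest support point in its $\pi_1$-fibre. This point is also $1$-good. By compactness of the support, its sheet is a top sheet once $U$ is small.

Below, $z\to\infty$ means $|z|\to\infty$ along the real axis. For a top sheet we allow the whole half-plane $\operatorname{Im}z\le0$. For a bottom sheet we allow $\operatorname{Im}z\ge0$.

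**Lemma 2.3.** If $f$ is bounded, measurable and zero outside $\mathbb R\times U$, then
$$\int e^{izv}f\,d\nu\longrightarrow\int_Sf\,d\nu\qquad(z\to\infty).$$

*Proof.* In $\mathcal A\cap(\mathbb R\times U)$, the level set $v=0$ is $S$. A level set $v=t\ne0$ lies in $\mathcal A\cap(\mathcal A+te_1)$, which is $\mathcal H^k$-null by (T).

On the regular locus outside $S$, the analytic function $v$ is therefore nowhere locally constant. Its differential is nonzero almost everywhere. So the image under $v$ of this part of $f\nu$ has an integrable density, which is supported in $(-\infty,0]$ for a top sheet. Apply the Riemann–Lebesgue lemma. Its half-plane version also follows by approximating the density with step functions. ∎

A **cutoff** will mean a compactly supported smooth function with
$$|\partial^\alpha\psi|\le C^{|\alpha|+1}(\alpha!)^2.$$
This Gevrey class contains nonnegative bumps of arbitrarily small support. It is preserved by multiplication by analytic functions. If $h$ is holomorphic on a fixed complex neighbourhood of $\operatorname{supp}\psi$, Cauchy's estimates and integration by parts give

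$$|\widehat{h\psi}(\eta)|\le C\sup|h|\;e^{-c|\eta|^{1/2}}. \tag{3}$$

**Lemma 2.4.** Fix a sheet. For every sufficiently large $m$, there are finitely many pairs $(R,\psi)$ with the following properties. Each $R\in I^2$ has degree at most $m$ in each variable, each $\psi$ is a cutoff in $U$, and the polynomials
$$\rho_{R\psi}(t)=\int_SR(x+te_1)\psi(y)\,d\nu(x)$$
span $\operatorname{span}\{t^2,\dots,t^m\}$.

*Proof.* Extend $\rho$ to all finite complex linear combinations $\Psi$ of products $R\psi$ with $R\in I^2$. Since $\rho_{v\Psi}=t\rho_\Psi$, the image of $\rho$ is an ideal of $\mathbb C[t]$. It is contained in $(t^2)$. For a nonnegative bump $\psi$ at $\pi_1p$, the coefficient of $t^2$ in $\rho_{P^2\psi}$ is positive.

Suppose the ideal has a common zero $t_0\ne0$. Since $\pi_1$ is injective on $S$, varying $\psi$ shows that $R(x+t_0e_1)=0$ for $\nu$-almost every $x\in S$ and all $R\in I^2$. Let $V$ be the component containing $S$. Passing to complex Zariski closures gives $V_{\mathbb C}+t_0e_1\subset\mathcal A_{\mathbb C}$. By equality of dimensions,
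$$V_{\mathbb C}+t_0e_1=V'_{\mathbb C}$$
for some component $V'$.

If $t_0$ is real, this contradicts (T). Otherwise conjugation shows that $V_{\mathbb C}$ is invariant under translation by $(t_0-\bar t_0)e_1$, hence under $\mathbb Ce_1$. This also contradicts (T).

The ideal is therefore $(t^2)$. Choose $\Psi_0$ with $\rho_{\Psi_0}=t^2$. By Lemma 2.1, $\Psi_1=R_*\psi$ has $\deg\rho_{\Psi_1}=m_*$. The images of
$$v^r\Psi_0\quad(0\le r\le m_*-2),\qquad v^r\Psi_1\quad(0\le r\le m-m_*)$$
span the required space. Expand the powers of $v=x_1-s(y)$ and absorb the powers of $s$ into the cutoffs. For large $m$, the resulting pairs satisfy the degree bound. ∎

## 3. Rigidity

Fix $Q=[-\tau,\tau]^d$. Let $\mathcal K\subset L^2(Q)$ be the space of complex functions of the form (2). It is the orthogonal sum of the constants, the mean-zero functions of each single variable, and the off-diagonal forms.

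**Theorem 5.** Let $K\in\mathcal K$. If $R(D)(KF)=0$ as a distribution in the interior of $Q$ for every $R\in I^2$, then $K$ is affine.

*Proof.*

**Step 1. Each $K_j$ is entire.** Pair the equation for $R_*$ with a test function $\chi(\eta)$. The contribution of $K-K_1$ is entire in $z$. So $K_1$ solves a linear ODE on $(-\tau,\tau)$ with entire coefficients and entire right side. Its leading coefficient is $c_\chi$.

By Lemma 2.1, at each complex point one of these equations is nonsingular. Hence $K_1$ is analytic on the interval. If it is holomorphic on a disc centred at $0$, all the equations hold on that disc, and they extend it across every boundary point. Thus $K_1$ is entire. The identities $R(D)(KF)=0$ now hold on $\mathbb C^d$.

**Step 2. A basic inequality.** Fix a sheet, a large $m$, and the pairs of Lemma 2.4. Put
$$\alpha_j(z)=\max_{2\le r\le m}|K_j^{(r)}(z)|,\qquad \omega(z)=\max_{x\in\operatorname{supp}\nu}|e^{izx_1}|.$$
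Since $R$ and $\nabla R$ vanish on $\mathcal A$, Leibniz's formula gives
$$A_j^R(\zeta):=R(D)(K_jF)(\zeta)=\sum_{r=2}^m\frac{D^rK_j(\zeta_j)}{r!}\int e^{i\zeta\cdot x}\,\partial_j^rR\,d\nu.$$

For the same reason, $R(D)(qF)$ is the Fourier transform of a fixed polynomial times $\nu$. We can bound $A_1^R$ directly, or through the equation $\sum_jA_j^R+R(D)(qF)=0$. For real $\eta$ this gives

$$|A_1^R(z,\eta)|\le C\omega(z)\min\Big\{\alpha_1(z),\ 1+\sum_{l\ge2}\alpha_l(\eta_l)\Big\}. \tag{4}$$

Define $\Phi_{\psi,z}$ by $\psi(y)e^{-izs(y)}=\int\Phi_{\psi,z}(\eta)e^{i\eta\cdot y}d\eta$. Then
$$\int\Phi_{\psi,z}(\eta)A_1^R(z,\eta)\,d\eta=\sum_{r=2}^mD^rK_1(z)\int e^{izv}\psi\,\frac{\partial_1^rR}{r!}\,d\nu.$$

By Lemma 2.3, the integrals on the right converge to the coefficients of $\rho_{R\psi}$. By Lemma 2.4, the limiting coefficient matrix is injective. So for large $z$ in the permitted region,

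$$\alpha_1(z)\le C\max_{(R,\psi)}\int|\Phi_{\psi,z}(\eta)|\,|A_1^R(z,\eta)|\,d\eta. \tag{5}$$

**Step 3. Growth on the real axis.** Choose $p$ and $P$ so that $\nabla P(p)$ is the normal of Lemma 2.2(1) for $j=1$. After shrinking the sheet, there is $\kappa_0<1$ such that

$$|\partial_ls|\le\kappa_0w_l/w_1\qquad(l\ge2) \tag{6}$$

on a complex neighbourhood of $\bar U$. Do this for every coordinate, with common $\kappa_0$ and $m$. Fix $\kappa\in(\kappa_0,1)$.

For real $z$, consider the box $|\eta_l|\le\kappa|z|w_l/w_1$, $l\ge2$. Outside this box, the gradient of the phase $zs(y)+\eta\cdot y$ has size at least $c(|z|+|\eta|)$. Repeated integration by parts shows that the integral of $|\Phi_{\psi,z}|$ outside the box tends to zero. Inside the box, $|\Phi_{\psi,z}|\le C$.

In (5), use the first bound of (4) outside the box, and absorb that term into the left side. Use the second bound inside the box. Put
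$$M(\lambda)=1+\max_j\ \sup_{t\in\mathbb R,\ |t|\le w_j\lambda}\alpha_j(t).$$
We obtain
$$M(\lambda)\le C\lambda^{d-1}M(\kappa\lambda)\qquad(\lambda\ge1).$$
Iterating $O(\log\lambda)$ times gives, for every $m$,

$$\alpha_j(t)\le C\exp\big(C\log^2(2+|t|)\big)\qquad(t\in\mathbb R). \tag{7}$$

**Step 4. Growth in the plane.** Given $\epsilon>0$, take a top sheet with $|s-x^+|\le\epsilon$ on a complex neighbourhood of $\bar U$. For $\operatorname{Im}z\le0$ we have $\omega(z)=|e^{izx^+}|$. So (3) gives
$$\omega(z)|\Phi_{\psi,z}(\eta)|\le Ce^{\epsilon|z|}e^{-c|\eta|^{1/2}}.$$

By (4), (5) and (7), $|K_1''(z)|\le C_\epsilon e^{\epsilon|z|}$ in this half-plane. Bottom sheets treat the other half-plane. Thus each $K_j$ has exponential type zero.

By (7), $K_j(z)\exp(-2(-iz)^{1/4})$ is bounded on the real axis. By Phragmén–Lindelöf it is bounded in the upper half-plane. The lower half-plane is symmetric, so $|K_j(z)|\le Ce^{2|z|^{1/4}}$.

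Put $\gamma_{j,n}=D^nK_j(0)$. Cauchy's estimate at radius $n^4$ gives

$$|\gamma_{j,n}|\le C^{n+1}(n!)^{-3}. \tag{8}$$

Hence the operator $K_j(D_{x_j})=\sum_n\gamma_{j,n}\partial_j^n/n!$ converges on cutoffs.

We have $K(D_x)(R(x)e^{i\xi\cdot x})=R(D_\xi)(K(\xi)e^{i\xi\cdot x})$. Integrate this against $\nu$, and then against the Fourier transform of a cutoff $\phi$ on $\mathbb R^d$. Estimates (3) and (8) justify the interchanges. We obtain

$$\int K(D_x)(R\phi)\,d\nu=0\qquad(R\in I^2). \tag{9}$$

**Step 5. Each $K_j$ is a polynomial.** Return to the sheet satisfying (6). Let $\phi=\phi_1(x_1)\psi(y)$ be a cutoff in $J\times U$, with $\phi_1=1$ near $\overline{s(U)}$ and $\int_S\psi\,d\nu>0$.

For $n\ge3$, the function $v^n\phi$ is $P^2$ times a cutoff, so (9) applies to it. The term $q(D_x)$ contributes zero. The term $K_1(D_{x_1})$ contributes exactly $\gamma_{1,n}\int_S\psi\,d\nu$.

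Let $l\ge2$ and $x\in S$. By (6), $v(x+te_l)=t\,h(t)$, where $|h|\le\kappa w_l/w_1$ on a fixed complex disc. The coefficient of $t^r$ in the Taylor series of $\phi(x+te_l)$ has modulus at most $C^{r+1}r!$. Therefore
$$\frac{|\partial_l^{n+r}(v^n\phi)(x)|}{(n+r)!}\le(\kappa w_l/w_1)^nC^{r+1}r!,$$
with $C$ independent of $n$ and $r$. Derivatives of order below $n$ vanish at $x$.

Put $c_n=\max_jw_j^n|\gamma_{j,n}|$. Applying this argument to every coordinate, (9) yields
$$c_n\le\kappa^n\sum_{r\ge0}C^{r+1}r!\,c_{n+r}.$$

By (8), the sequence $c_n'=(n!)^2c_n$ is bounded. Since $(n+r)!\ge n!\,r!$, we get
$$c_n'\le C'\kappa^n\sup_{r\ge0}c'_{n+r}.$$
Choose $n_0\ge3$ with $C'\kappa^{n_0}<1$, and take the supremum over $n\ge n_0$. It follows that $c_n=0$ for $n\ge n_0$.

**Step 6. The degree is at most one.** Suppose $K$ has degree $n\ge2$, with leading form $H$. For $P\in I$, take $R=P^n$ in (9). This gives
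$$\int H(\nabla P)\,\phi\,d\nu=0$$
for all cutoffs $\phi$. So $H$ vanishes on $\Gamma$, and Lemma 2.2(2) gives $H=0$. This is a contradiction. ∎

## 4. Lipschitz stability of the equations

Consider probability measures supported in a fixed ball. Take $Q$ small enough that $|F_\mu-1|\le1/2$ on $Q$ for all of them. Put
$$\Lambda_\mu(\xi)=\log F_\mu(\xi)-\sum_j\log F_\mu(\xi_je_j).$$
With $Q_j=Q\cap\{\xi_j=0\}$, define
$$\|f\|_0=\|f\|_{L^2(Q)},\qquad \|f\|_1=\|f\|_0+\sum_j\big(\|f\|_{L^2(Q_j)}+\|\partial_jf\|_{L^2(Q_j)}\big).$$

Fix $g$. Let $W_\mu\subset\mathcal P_g$ be the space of polynomials vanishing on $\operatorname{supp}\mu$. For a subspace $W$, put $W^b=\{P(\cdot+b):P\in W\}$, so that $Z(W^b)=Z(W)-b$.

**Proposition 4.1.** Suppose $\nu$ is centred and $W=W_\nu$ generates $I$. Let $\mu_n\to\nu$ weakly, where $\mu_n$ is centred and $\dim W_{\mu_n}=\dim W$. Let $q_n$ be any off-diagonal forms, and put
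$$E_n=\Lambda_{\mu_n}-\Lambda_\nu-q_n.$$
Then there are $b_n\in\mathbb R^d$ with
$$\operatorname{dist}(W_{\mu_n}^{b_n},W)=O(\|E_n\|_0),\qquad |b_n|=O(\|E_n\|_1).$$

*Proof.* By Hermitian symmetry, the orthogonal projection of $\log F_{\mu_n}-\log F$ onto the affine functions has the form $\beta_n+ib_n\cdot\xi$, with $\beta_n$ and $b_n$ real. Both tend to zero. Put
$$L_n=\log F_{\mu_n}-\log F-\beta_n-ib_n\cdot\xi,\qquad F_n=Fe^{L_n},\qquad t_n=\|L_n\|_0.$$

Then $L_n\to0$ uniformly on $Q$, and $L_n-E_n\in\mathcal K$. The function $F_n$ is the Fourier transform of a measure $\tilde\mu_n$, equal to $e^{-\beta_n}$ times the translate of $\mu_n$ by $-b_n$.

If $t_n=0$, centring gives $\mu_n=\nu$ and $b_n=0$. So assume $t_n>0$, and put

$$G_n=(F_n-F)/t_n=FL_n/t_n+o(1)\quad\text{in }L^2(Q). \tag{10}$$

**Step 1. The linearized equation.** On $\mathcal P_g$, the map $P\mapsto P(D)F|_Q$ has kernel $W$. So finitely many test functions $\phi_l$ in the interior of $Q$ satisfy
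$$\operatorname{dist}(P,W)\le C\max_l\Big|\int F\,P(-D)\phi_l\Big|\qquad(P\in\mathcal P_g).$$
For $P\in W_{\mu_n}^{b_n}$, these integrals vanish when $F$ is replaced by $F_n$. Since the two subspaces have equal dimension,

$$\operatorname{dist}(W_{\mu_n}^{b_n},W)=O(t_n). \tag{11}$$

Hence every fixed $P\in W$ is $O(t_n)$ on $\operatorname{supp}\tilde\mu_n$. Since $W$ generates $I$, every fixed $R\in I^2$ is $O(t_n^2)$ there. Therefore

$$R(D)G_n=O(t_n)\quad\text{uniformly on }Q. \tag{12}$$

**Step 2. Regularity of averages.** For a test function $\chi$ in $(-\tau,\tau)^{d-1}$, put $\psi=a(-D)\chi$ and
$$u_n(z)=\int G_n(z,\eta)\psi(\eta)\,d\eta.$$
Pairing (12) for $R_*$ with $\chi$ gives
$$D^{m_*}u_n=\sum_{r\le m_*-2}D^ru_{n,r},$$
where $u_n$ and the $u_{n,r}$ are bounded in $L^2(-\tau,\tau)$.

Integrate $m_*$ times. This writes $u_n$ as a sequence bounded in $H^2$ plus polynomials of degree below $m_*$. Those polynomials are bounded because $u_n$ is bounded in $L^2$. So $u_n$ is bounded in $H^2$, and hence in $C^1[-\tau,\tau]$.

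**Step 3. We have $t_n=O(\|E_n\|_0)$.** Otherwise, pass to a subsequence with $\|E_n\|_0/t_n\to0$. Then
$$K^n=(L_n-E_n)/t_n\in\mathcal K$$
has norm tending to one, so its orthogonal components are bounded. Let $K_1^n$ be its mean-zero component in the first variable. By (10),
$$u_n(z)=c_\chi(z)K_1^n(z)+\int F(z,\eta)(K^n-K_1^n)(z,\eta)\psi(\eta)\,d\eta+o(1)$$
in $L^2$. The integral is bounded in $C^1$ as a function of $z$. So $c_\chi K_1^n$ is precompact in $L^2$.

By Lemma 2.1, finitely many functions $c_\chi$ have no common zero on $[-\tau,\tau]$. Hence $K_1^n$ is precompact. The same holds for the other coordinates.

A subsequence of $K^n$ therefore converges to some $K\in\mathcal K$. This limit has norm one and is orthogonal to the affine functions. By (10) and (12), it satisfies the hypothesis of Theorem 5. This is a contradiction. Together with (11), this proves the first assertion.

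**Step 4. The translation.** Put $\delta_n=\|E_n\|_1$. By Step 3, all orthogonal components of $L_n-E_n$ are $O(\delta_n)$. In particular $q_n=O(\delta_n)$. Also
$$L_n(0,\cdot)=\beta_n'+O(\delta_n)\quad\text{in }L^2(Q_1),$$
where $\beta_n'\to0$ is the mean of $L_n$ on $Q_1$.

Choose $\chi$ with $c_\chi(0)\ne0$. By Step 2, both $t_nu_n(0)$ and $t_nu_n'(0)$ are $O(\delta_n)$. The first equals
$$(e^{\beta_n'}-1)c_\chi(0)+O(\delta_n).$$
Hence $L_n(0,\cdot)=O(\delta_n)$ in $L^2(Q_1)$.

Because both measures are centred,
$$\partial_1L_n=-ib_{n,1}+\partial_1q_n+\partial_1E_n\quad\text{on }Q_1.$$
Consequently
$$t_nu_n'(0)=\int_{Q_1}\big[(e^{L_n}-1)\partial_1F+F_n\partial_1L_n\big]\psi=-ib_{n,1}\big(c_\chi(0)+o(1)\big)+O(\delta_n).$$
So $b_{n,1}=O(\delta_n)$, and likewise for the other coordinates. ∎

## 5. From equations to zero sets

A small change of equations can destroy a component or open a node. We avoid this by stratifying the space of equations. Results of this kind are known in tame geometry [10, 11]. We prove the translation-invariant version that we need.

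**Lemma 5.1.** Fix $g$. The subspaces $W\subset\mathcal P_g$ with $Z(W)\ne\emptyset$ can be partitioned into finitely many semialgebraic *strata*, each invariant under all maps $W\mapsto W^b$. On each stratum:

* the dimension of $W$ is constant;
* the pairs $(\mathbb R^d,Z(W))$ are homeomorphic;
* the map $W\mapsto Z(W)$ is locally Lipschitz for $\mathsf d$.

*Proof.* By Hardt's triviality theorem [9, §9.3], a semialgebraic family of pairs has finitely many topological types, each occurring on a semialgebraic parameter set. Partition first by this type and by $\dim W$. These classes are translation invariant.

For an invariant semialgebraic class $\Sigma$, let $\Sigma'$ be the set where $Z|_\Sigma$ is not locally Lipschitz. It is semialgebraic. It is also invariant, because translations act by diffeomorphisms on the Grassmannian and on the sphere. It suffices to prove $\dim\Sigma'<\dim\Sigma$. We can then take $\Sigma\setminus\Sigma'$ as a stratum and repeat with $\Sigma'$.

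Suppose the dimensions are equal. Then $\Sigma'$ contains a relatively open subset of $\Sigma$ with a semialgebraic bi-Lipschitz parametrization $W(u)$ by an open box $O$. We will find a smaller box on which $Z$ is Lipschitz, a contradiction.

For $x$ in the open ball of radius $2$ in $\mathbb R^{d+1}$, let $f(u,x)$ be the distance from $x$ to the spherical image of $Z(W(u))$. This function is bounded, semialgebraic and $1$-Lipschitz in $x$. Moreover,
$$\mathsf d\big(Z(W(u)),Z(W(u'))\big)=\sup_x|f(u,x)-f(u',x)|.$$

The discontinuities of $f$ form a set of positive codimension. By the Lipschitz property, each nonempty $u$-fibre of that set has interior. After shrinking $O$, we may therefore assume that $f$ is continuous.

Let $\Omega$ be a dense open semialgebraic set on which $f$ is $C^1$. The function
$$u\mapsto\sup\{|\nabla_uf(u,x)|:(u,x)\in\Omega\}$$
is semialgebraic. On some smaller box it is either bounded or identically infinite. If it is bounded, integration along generic segments and continuity give the required Lipschitz bound.

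If it is infinite, choose $x_t(u)$, semialgebraically in $(t,u)$, such that $(u,x_t(u))\in\Omega$ and $|(\nabla_uf)(u,x_t(u))|>t$. The coordinates of $x_t$ and the functions $h_t(u)=f(u,x_t(u))$ are bounded and belong to a semialgebraic family. On axis-parallel lines they therefore have a uniformly bounded number of monotonicity intervals. So their gradients are bounded in $L^1$, uniformly in $t$.

The chain rule gives $t<|\nabla h_t|+|\nabla x_t|$ almost everywhere. This is impossible for large $t$. ∎

Semialgebraic sets are countable unions of compact sets. For each $g$, fix compact sets $\mathcal L_1,\mathcal L_2,\dots$, each contained in one stratum, that together cover all strata.

**Proof of Theorem 4.** Choose $(\hat\ell,\hat W)$ to minimize
$$\ell\big(\operatorname{dist}(\tilde W_n,W')+n^{-1/2}\big)\quad\text{over }\ell\ge1,\ W'\in\mathcal L_\ell.$$
Comparison with $W$ gives $\hat\ell=O_P(1)$ and $\operatorname{dist}(\hat W,W)=O_P(n^{-1/2})$.

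Each $\mathcal L_\ell$ that does not contain $W$ is at positive distance from it. So, with probability tending to one, $\hat W$ lies in the stratum of $W$. Lemma 5.1 shows that $Z(\hat W)$ has the required properties. ∎

## 6. The estimator and proof of Theorem 1

### 6.1 Compact models

Let $M_l(\mu)=\big(\int x^{\alpha+\beta}d\mu\big)_{|\alpha|,|\beta|\le l}$ be the moment matrix. As in [1], its kernel consists of the polynomials of degree at most $l$ vanishing on the support. Define
$$N_j(z,\mu)=\sup\Big\{\Big|\int e^{izx_j}\psi(\pi_jx)\,d\mu\Big|:\ \|\psi\|_\infty+\operatorname{Lip}\psi\le1\Big\}.$$
By Arzelà–Ascoli, this is jointly continuous in $z$ and $\mu$, for measures on a fixed ball.

For integers $1\le k'<d$ and $m\ge1$, let $\mathcal D_{k',m}$ be the set of centred probability measures $\mu$ on the closed ball of radius $m$ such that:

1. $N_j(z,\mu)\ge e^{-m(1+|z|)}$ for all $j$ and all $z\in\mathbb C$;
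2. $\mu$ dominates a measure of mass $1/m$ that gives mass at most $mr^{k'}$ to every open ball of radius $r$;
3. $\operatorname{rank}M_l(\mu)\le m(l+1)^{k'}$ for all $l$.

Each condition is weakly closed, so $\mathcal D_{k',m}$ is compact. By condition 1, its members satisfy (D).

**Lemma 6.1.** Every centred admissible $\nu$ belongs to some $\mathcal D_{k,m}$. There is a function $g(m)$, depending only on $d$, such that $I$ is generated in degree at most $g(m)$ whenever an admissible $\nu$ belongs to $\mathcal D_{k',m}$.

*Proof.* For large $|z|$, test $N_1$ with a normalized multiple of $\psi(y)e^{-izs(y)}$. Here $\psi$ is a nonnegative bump on a top or bottom sheet, according to the half-plane. Lemma 2.3 gives $N_1(z,\nu)\ge e^{-C(1+|z|)}$. For bounded $z$, use continuity and (D). This proves condition 1 for large $m$.

For condition 2, truncate the density and restrict it to a compact smooth patch of positive mass. For condition 3, note that $\operatorname{rank}M_l(\nu)$ is the affine Hilbert function of $I$. It is asymptotic to $(\deg\mathcal A_{\mathbb C})\,l^k/k!$.

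Conversely, suppose $\nu\in\mathcal D_{k',m}$. Condition 2 and the mass distribution principle give $k\ge k'$. Condition 3 then gives $k=k'$ and $\deg\mathcal A_{\mathbb C}\le d!\,m$.

An equidimensional complex variety of degree $\Delta$ is the zero set of polynomials of degree at most $\Delta$ [12]. The radical of an ideal generated in degree at most $\Delta$ is generated in a degree bounded in terms of $d$ and $\Delta$ [13]. Taking real and imaginary parts of the generators gives $g(m)$. ∎

A **model** is specified by integers $k',m,m'$ and one of the compact sets $\mathcal L_r$ for the degree $g(m)$. It consists of the pairs $(\mu,q)$ such that:

* $\mu\in\mathcal D_{k',m}$;
* $W_\mu=\ker M_{g(m)}(\mu)$ lies in $\mathcal L_r$, and the nonzero eigenvalues of this matrix are at least $1/m'$;
* $q$ is a real off-diagonal form with coefficients bounded by $m'$.

The eigenvalue gap makes the kernel continuous in $\mu$, so each model is compact. Enumerate the nonempty models as $\mathcal M_1,\mathcal M_2,\dots$. For centred admissible $\nu$ and any bounded set of real off-diagonal forms $q$, a single model contains all the pairs $(\nu,q)$.

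### 6.2 Definition of the estimators

Let $\varphi$ be the characteristic function of $X$, and let $\varphi_n$ be the empirical one. Adapting the contrast of [3], put
$$T(\mu,q;\varphi)(\xi)=\varphi(\xi)\prod_jF_\mu(\xi_je_j)-e^{q(\xi)}F_\mu(\xi)\prod_j\varphi(\xi_je_j).$$

Norms of $T$ are taken on the cube $[-1,1]^d$. For $\iota\in\{0,1\}$, let $(\hat\ell,\hat\mu,\hat q)$ be a measurable minimizer of

$$\ell\Big(\|T(\mu,q;\varphi_n)\|_\iota+n^{-1/2}\Big)\quad\text{over }\ell\ge1,\ (\mu,q)\in\mathcal M_\ell. \tag{13}$$

A minimizer exists because the criterion is continuous on each compact model and is at least $\ell n^{-1/2}$. Using the respective minimizers, define
$$\hat{\mathcal A}_n^0=Z(W_{\hat\mu}),\qquad \hat{\mathcal A}_n^1=\bar X_n+Z(W_{\hat\mu}).$$

### 6.3 Analysis

The next lemma adapts the identifiability argument of [3].

**Lemma 6.2.** Let $\mu$ and $\nu$ be centred, compactly supported probability measures satisfying (D). If $\Lambda_\mu-\Lambda_\nu$ is a real off-diagonal form $q$ near zero, then $\mu=\nu$.

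*Proof.* By analytic continuation, on $\mathbb C^d$ we have
$$F_\mu(\zeta)\prod_jF_\nu(\zeta_je_j)=e^{q(\zeta)}F_\nu(\zeta)\prod_jF_\mu(\zeta_je_j).$$

By (D), neither $F_\mu$ nor $F_\nu$ vanishes identically on a hyperplane $\zeta_j=z$. Comparing orders of vanishing along these hyperplanes shows that $F_\mu(ze_j)$ and $F_\nu(ze_j)$ have the same zeros, with multiplicity. Hadamard factorization and centring make these two functions equal.

Hence $F_\mu=e^qF_\nu$. Along imaginary rays both transforms are positive and their logarithms grow at most linearly. So $q=0$. ∎

**Proof of Theorem 1.** Absorb $\mathbb E\theta$ into $\varepsilon'$, so that $\nu$ is centred. The target in (b) becomes $\mathcal A+\mathbb EX$. Put
$$q_*(\xi)=-\sum_{j<l}\operatorname{Cov}(G_j,G_l)\xi_j\xi_l.$$
By (1), $T(\nu,q_*;\varphi)=0$.

*Sampling error.* For every $\xi$,
$$\mathbb E|\varphi_n(\xi)-\varphi(\xi)|^2\le1/n.$$
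In case (b), also
$$\mathbb E|\partial_j\varphi_n(\xi)-\partial_j\varphi(\xi)|^2\le\mathbb EX_j^2/n.$$
Expand the products in $T$, using $|\varphi|,|\varphi_n|\le1$, and integrate. For each fixed $\ell$,
$$\sup_{\mathcal M_\ell}\|T(\mu,q;\varphi_n)-T(\mu,q;\varphi)\|_\iota=O_P(n^{-1/2}).$$

Comparing with $(\nu,q_*)$ in (13) shows that the minimum is $O_P(n^{-1/2})$. Hence

$$\hat\ell=O_P(1),\qquad\|T(\hat\mu,\hat q;\varphi)\|_\iota=O_P(n^{-1/2}). \tag{14}$$

*Deterministic bound.* Fix $\ell$. Consider any sequence $(\mu_n,q_n)\in\mathcal M_\ell$ with
$$\delta_n=\|T(\mu_n,q_n;\varphi)\|_\iota\to0.$$
Near the origin, $T(\mu_n,q_n;\varphi)=\Pi_n(1-e^{E_n})$, where
$$\Pi_n=\varphi\prod_jF_{\mu_n}(\xi_je_j),\qquad E_n=\Lambda_{\mu_n}-\Lambda_\nu+q_n-q_*.$$

On a sufficiently small fixed cube $Q$, we have $|\Pi_n|\ge1/2$ and $|E_n|\le1$. In case (b), $\nabla\Pi_n$ is also bounded. So $\|E_n\|_\iota\le C\delta_n$ on $Q$.

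By compactness and Lemma 6.2, $\mu_n\to\nu$, and $\nu$ occurs in $\mathcal M_\ell$. By Lemma 6.1, $W_\nu$ generates $I$. All the spaces $W_{\mu_n}$ lie in the stratum of $W_\nu$, and so do their translates. Proposition 4.1 and Lemma 5.1 give
$$\mathsf d\big(Z(W_{\mu_n})-b_n,\mathcal A\big)=O(\delta_n),$$
with $b_n=O(\delta_n)$ when $\iota=1$. The sets $Z(W_{\mu_n})$ also have the ambient topology of $\mathcal A$.

The sequence was arbitrary. So for each $\ell$ these conclusions hold, with a fixed constant, for every member of $\mathcal M_\ell$ whose contrast is small enough. Combining this with (14) proves (a) and the topological assertion.

For (b), use also $\bar X_n-\mathbb EX=O_P(n^{-1/2})$. Translations extend to diffeomorphisms of the sphere that depend smoothly on the translation vector, so this error contributes $O_P(n^{-1/2})$ to $\mathsf d$.

*Uniformity.* Over the class in the theorem, $\mathbb E|X|^2$ and $q_*$ are bounded. So (14) is uniform. The cube $Q$ and the bounds on $\Pi_n$ can also be chosen uniformly. The deterministic argument then applies unchanged when $\varphi$ and $q_*$ vary along the sequence.

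*Optimality.* Take noise $N(0,sI_d)$ with $0<ds\le\sigma^2$. Translate $\nu$ by $n^{-1/2}$ along a unit normal at a regular point of $\mathcal A$. The two targets are at distance at least $cn^{-1/2}$. By convexity, the Kullback–Leibler divergence between the two sample laws is at most $1/(2s)$. Le Cam's two-point bound proves optimality. ∎

## 7. Proofs of the corollaries

**Corollary 2.** A density on a sphere satisfies (A), (T) and (C). Suppose (D) fails for some $j$ and $z$.

The conditional law of $\theta_j$ given $\pi_j\theta$ has at most two atoms. Its transform can vanish at $z$ only if there are two atoms, at a distance $t>0$ for which $e^{izt}$ is a negative real number. There are at most countably many such $t$. So $\nu$ would be carried by countably many sets $\mathcal A\cap(\mathcal A\pm te_j)$. Each is null, a contradiction.

Thus $\nu$ is admissible. Estimate the radius by half the diameter of $\hat{\mathcal A}_n^0$. Estimate the centre by the centre of the bounding box of $\hat{\mathcal A}_n^1$. Under the respective noise assumptions these sets are compact with probability tending to one, and Theorem 1 gives the rates. ∎

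**Corollary 3.** Apply an independent uniformly random rotation to the data, use Theorem 1(b), and rotate back. The noise remains Gaussian, and (A) and (C) are preserved. It remains to check that (T) and (D) hold almost surely.

For a component $V$, the translations preserving $V$ form a proper linear subspace $L_V$. It has dimension $d-1$ only if $V$ is a hyperplane. The translations carrying $V$ onto a component $V'$ form either the empty set or a coset of $L_V$. They span a proper subspace unless $V$ and $V'$ are distinct parallel hyperplanes. Random axes almost surely avoid these finitely many subspaces, which gives (T).

The support function of a compact set is differentiable almost everywhere. So almost surely each coordinate $x_l$ has a unique maximizer $p$ on $\operatorname{supp}\nu$. For $j\ne l$ and any $z\in\mathbb C$,
$$\frac{\int e^{izx_j+tx_l}\,d\nu}{\int e^{tx_l}\,d\nu}\longrightarrow e^{izp_j}\ne0\qquad(t\to+\infty).$$
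If (D) failed for $j$ and $z$, the numerator would vanish for every $t$. Hence (D) holds. ∎
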